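\documentclass[a4paper,oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title[Generic relaxation of stochastic Ising ferromagnets]{Generic relaxation of stochastic Ising ferromagnets to Gibbs measures in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Glauber dynamics, Gibbs measures, attractor property, Kato inequality, linear response.}
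\subjclass[2020]{Primary 60K35, 82C20; Secondary 82B20, 60J27}

\begin{document}

\begin{abstract}
We prove a generic form of the Holley--Stroock theorem for the Glauber dynamics of ferromagnetic Ising models, on every graph of bounded degree, at every positive temperature and for every initial law. We add a weak magnetic field of amplitude $h$, which may vanish in time like $h/t$ or in space like $h/|x|$. The violation of the DLR equation at any fixed site then tends to zero in $L^1_{\rm loc}(\mathrm{d}h)$, at an explicit rate that is uniform in the initial law. For a given initial law, convergence to a non-Gibbsian state is possible for at most countably many $h$. Every stationary measure of the unperturbed dynamics that is stable under such fields is a Gibbs measure. The proof rests on a Kato inequality for probability currents. We do not decide whether $h=0$ can be exceptional for the homogeneous model on $\Z^d$.
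\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
The subject of this paper is the long-time behaviour of the heat-bath Glauber dynamics of a ferromagnetic Ising model on a graph with vertex set $V$. This is the Markov process on $\{-1,+1\}^V$ with formal generator
\begin{equation*}
(\LL f)(\sigma)=\sum_{x\in V}\Big(p_x(\sigma)f(\sigma^{x,+})+(1-p_x(\sigma))f(\sigma^{x,-})-f(\sigma)\Big).
\end{equation*}
Here $\sigma^{x,\pm}$ is $\sigma$ with the spin at $x$ set to $\pm1$, and $p_x$ is the Gibbsian conditional probability of a plus spin at $x$. The reversible measures of the process are the Gibbs measures. It is an old question whether the dynamics approaches the set of Gibbs measures from every initial condition, and in particular whether every stationary measure is Gibbs. For the nearest-neighbour model on $\Z^d$ with $d\ge3$, see \cite[Problem~IV.7.1]{Lig85} and the discussion in \cite{EFS93}.

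The classical tool is the dissipation of free energy. Holley \cite{Hol71} used it to treat translation-invariant initial laws on $\Z^d$. His method was extended in \cite{HS75,Kun84,JK23}, and Shriver \cite{Shr23} gave a version for sofic groups. Without translation invariance, free energy can enter a box through its boundary. Holley and Stroock \cite{HS77} showed that in dimensions one and two this supply is too weak to maintain a non-Gibbsian stationary measure. Their estimate is not sufficient in higher dimensions, and even less so on non-amenable graphs. In dimension one, all limit points are known to be stationary even without reversibility \cite{Mou95,RV96}. In the plane there has recently been substantial progress on the speed of relaxation at low temperature \cite{GS26,GG26}.

For deterministic order-preserving systems, Hirsch \cite{Hir88} proved that generic orbits approach the set of equilibria, although individual orbits need not. In equilibrium, monotonicity restricts the coexistence of phases to exceptional values of the field \cite{LML72}. We prove a result of this generic kind for the stochastic dynamics. It does not go through uniqueness of the Gibbs measure, and it covers perturbations that leave the set of Gibbs measures unchanged.\medskip

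\textbf{Main contributions.}
Let $D_x(\mu)$ be the $L^1(\mu)$-distance between $p_x$ and the conditional probability under $\mu$ of a plus spin at $x$, given all other spins. Then $\mu$ is Gibbs exactly when $D_x(\mu)=0$ for all $x$. As an example, take the zero-field Ising model on $\Z^d$, in any dimension and at any positive temperature. Start from any law, apply the vanishing field $h/(1+t)$, and call the resulting law $\mu^h_t$. Theorem~\ref{thm:rate} gives
\begin{equation}\label{eq:example}
\int_{-1}^{1}D_x(\mu^h_t)\dd h\le\frac{C}{\log(1+t)},\qquad x\in\Z^d,\ t>0,
\end{equation}
where $D_x$ refers to the zero-field model and $C$ depends only on the dimension and the temperature. No average over sites is taken, and no symmetry of the initial law is assumed. The theorem also allows inhomogeneous couplings, arbitrary graphs of bounded degree, and static fields that decay at infinity.

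We draw two consequences. First, for every initial law and all but countably many $h$, the trajectory has a Gibbs measure among its limit points, so it cannot converge to anything else (Theorem~\ref{thm:limits}). Second, a non-Gibbsian stationary measure of the unperturbed dynamics is displaced by a fixed amount by every such field, however small its amplitude. On $\Z^d$, it also cannot relax faster than polynomially (Theorem~\ref{thm:stationary}).

These results answer the question for generic amplitudes, but they fall short of the problem in its original form. The exceptional set depends on the initial law, and we do not show that it omits $h=0$.\medskip

\textbf{Organisation of the manuscript.}
Section~\ref{sec:setting} contains the definitions and the three theorems, and Section~\ref{sec:outlook} discusses their scope. Section~\ref{sec:strategy} reduces them to finite-volume statements, which are proved in Sections~\ref{sec:intertwining} and~\ref{sec:response}.

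\section{Setting and main results}\label{sec:setting}

\subsection{Configurations and Gibbs measures}
Let $V$ be the vertex set of a connected countable graph with degrees at most $\Delta$. We write $x\sim y$ for adjacency and $B_r(x)$ for the closed ball in the graph distance. On $\Omega=\{-1,+1\}^V$ we use the product topology and the coordinatewise order, and on probability measures the weak topology. The expectation of $f$ under $\mu$ is $\mu[f]$. Put
\begin{equation*}
\eta_x(\sigma):=\tfrac12(1+\sigma_x),\qquad \nabla_xf(\sigma):=f(\sigma^{x,+})-f(\sigma^{x,-}).
\end{equation*}
Fix $M<\infty$, symmetric couplings $J_{xy}\in[0,M]$ for $x\sim y$, and a field $b\in[-M,M]^V$. The inverse temperature is absorbed into these parameters. For any bounded field $c\in\R^V$, let
\begin{equation*}
p^c_x(\sigma):=\frac12+\frac12\tanh\Big(c_x+\sum_{y\sim x}J_{xy}\sigma_y\Big),\qquad
\LL^cf:=\sum_{x}(p^c_x-\eta_x)\nabla_xf .
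\end{equation*}
The \emph{Gibbs defect} of a probability measure $\mu$ at $x$ is
\begin{equation}\label{eq:defect}
D_x(\mu\,|\,c):=\mu\Big[\big|p^c_x-\mu[\eta_x\,|\,\sigma_{V\setminus\{x\}}]\big|\Big]
=\sup_{\varphi}\mu\big[(p^c_x-\eta_x)\varphi\big].
\end{equation}
The supremum runs over all local functions $\varphi$ that do not depend on $\sigma_x$ and satisfy $|\varphi|\le1$. The defect takes values in $[0,1]$, is convex and lower semicontinuous in $\mu$, and satisfies
\begin{equation}\label{eq:lipschitz}
|D_x(\mu\,|\,c)-D_x(\mu\,|\,c')|\le\|p_x^c-p_x^{c'}\|_\infty\le\tfrac12|c_x-c'_x|.
\end{equation}
For a positive specification, the single-site DLR equations imply all the others \cite[Theorem~1.33]{Geo11}. Hence $\mu$ belongs to the set $\GG(c)$ of Gibbs measures with couplings $J$ and field $c$ if and only if $D_x(\mu\,|\,c)=0$ for every $x$.

\subsection{The perturbed dynamics}
A \emph{perturbation} is a pair $(a,g)$, where $g\in[0,1]^V$ and $a\colon[0,\infty)\to(0,1]$ is non-increasing, continuously differentiable, and satisfies
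\begin{equation}\label{eq:slow}
A(t)\,|a'(t)|\le C_0\,a(t),\qquad A(t):=\int_0^ta(s)\dd s,
\end{equation}
for some $C_0<\infty$. For an amplitude $h\in\R$, the field at time $t\in[0,\infty]$ is
\begin{equation*}
b^h(t):=b+h\,a(t)\,g,\qquad\text{where } a(\infty):=\lim_{t\to\infty}a(t).
\end{equation*}
With $v:=1+\e\Delta$, the exposure of a site $x$ to the perturbation up to time $t$ is
\begin{equation*}
\Gamma_x(t):=\int_0^ta(s)\min_{y\in B_{v(t-s)}(x)}g_y\dd s.
\end{equation*}
We call the perturbation \emph{persistent} if $\Gamma_x(t)\to\infty$ for every $x$.

\begin{example}\label{ex:perturbations}
The following perturbations are persistent.
\begin{enumerate}[(a)]
\item \emph{Fields vanishing in time.} Take $g\equiv1$ and $a(t)=(1+t)^{-\alpha}$ with $0<\alpha\le1$, or $a(t)=\e/((\e+t)\log(\e+t))$. Then $\Gamma_x=A$ and $b^h(\infty)=b$ for all $h$.
\item \emph{Static fields.} Take $a\equiv1$ and $g_y=\gamma(\dist(o,y))$, where $o\in V$ and $\gamma\colon[0,\infty)\to(0,1]$ is non-increasing and not integrable. Then $\Gamma_x(t)\ge\int_0^t\gamma(\dist(o,x)+vs)\dd s$.
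\end{enumerate}
\end{example}

The dynamics with generators $\LL^{b^h(t)}$ is given by the usual graphical construction. Every site carries a Poisson clock of rate one with independent uniform marks in $[0,1]$. When the clock at $x$ rings at time $t$, the spin becomes $+1$ if the mark is at most $p_x^{b^h(t)}$, and $-1$ otherwise. Since the degrees are bounded, the spin at $(x,t)$ is almost surely determined by finitely many marks and initial spins. The construction is increasing in the initial configuration and in $h$.

We allow the initial law $\mu_0^h$ to depend on $h$, provided that it is stochastically non-decreasing in $h$. The main case is that of a single law $\mu_0^h\equiv\mu_0$. The law at time $t$ is denoted by $\mu^h_t$.

\subsection{Relaxation for generic amplitudes}
Our main estimate holds at each site and each time.

\begin{theorem}[Decay of the Gibbs defect]\label{thm:rate}
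For every $H<\infty$ there is a constant $C=C(\Delta,M,C_0,H)$ such that, for all perturbations and initial laws as above, all $x\in V$ and all $t>0$,
\begin{equation*}
\int_{-H}^{H}D_x\big(\mu^h_t\,\big|\,b^h(t)\big)\dd h\le\frac{C}{\Gamma_x(t)}.
\end{equation*}
\end{theorem}

For $g\equiv1$ and $a(t)=1/(1+t)$, this bound and \eqref{eq:lipschitz} give \eqref{eq:example}. For a constant field the rate is $C/t$.

To treat fixed times and time averages together, call a sequence $(\lambda_n)$ of probability measures on $[0,\infty)$ \emph{escaping} if $\lambda_n([0,T])\to0$ for every $T$.

\begin{theorem}[Limit points]\label{thm:limits}
Fix a persistent perturbation and the initial laws.
\begin{enumerate}[(i)]
\item For every escaping sequence $(\lambda_n)$ there are a subsequence and a countable set $N\subset\R$ with the following property. For $h\notin N$, all limit points of $\int\mu^h_t\,\lambda_n(\mathrm{d}t)$ along the subsequence belong to $\GG(b^h(\infty))$.
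\item If $g\equiv1$, then for Lebesgue-almost every $h$ and every $x\in V$,
\begin{equation*}
\lim_{T\to\infty}\frac1{A(T)}\int_0^TD_x\big(\mu^h_t\,\big|\,b^h(\infty)\big)\,a(t)\dd t=0.
\end{equation*}
\end{enumerate}
\end{theorem}

By (i), there are at most countably many $h$ for which $\mu^h_t$, or its Ces\`aro mean, converges to a non-Gibbsian measure. For a static persistent perturbation, (i) also shows that in any stochastically increasing family $(\mu^h)_{h\in\R}$ of stationary measures all but countably many members are Gibbs.

\subsection{Stationary measures of the unperturbed dynamics}
Let $(P_t)_{t\ge0}$ be the semigroup generated by $\LL^b$.

\begin{theorem}[Instability and slow relaxation]\label{thm:stationary}
Let $\mu$ be stationary for $(P_t)$, and suppose that $\mu\notin\GG(b)$.
\begin{enumerate}[(i)]
\item There are a finite set $S\subset V$ and $\varepsilon>0$ such that, for every persistent perturbation and every $h\ne0$, the perturbed dynamics started from $\mu$ satisfies
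\begin{equation*}
\liminf_{t\to\infty}\sum_{y\in S}\big|\mu^h_t[\eta_y]-\mu[\eta_y]\big|\ge\varepsilon .
\end{equation*}
\item There is $x\in V$ with
\begin{equation*}
\liminf_{t\to\infty}\frac{|B_{2vt}(x)|}{t}\Var_\mu(P_t\eta_x)>0.
\end{equation*}
\end{enumerate}
\end{theorem}

Thus stability under weak fields forces the Gibbs property, much as stability forces the KMS condition for quantum systems \cite{HKT74}. On $\Z^d$, part (ii) says that a stationary measure is Gibbs as soon as $\Var_\mu(P_t\eta_x)=o(t^{1-d})$ for every $x$.

\section{Outlook and comments}\label{sec:outlook}
Nothing in this section is used in the proofs.

\subsection{Coexistence of phases}
A constant non-zero field makes the Gibbs measure of the homogeneous ferromagnet on $\Z^d$ unique, and then convergence follows from monotonicity alone. Our results are of interest in the cases where this does not happen. In Example~\ref{ex:perturbations}(a), the limiting set is $\GG(b)$ itself. In Example~\ref{ex:perturbations}(b), take $\Z^d$ with $d\ge2$ and $\gamma(r)=1/(1+r)$. Every finite $W\subset\Z^d$ satisfies
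\begin{equation*}
\sum_{y\in W}g_y\le C_d\,|W|^{(d-1)/d}\le C_d'\,|\partial W|,
\end{equation*}
so the Peierls argument gives two phases when $|h|$ is small and the coupling is large. See \cite{BCCP15} for Ising models in decaying fields. On non-amenable graphs, even a constant field is compatible with coexistence \cite{JS99}.

\subsection{The role of the assumptions}
The proof needs an operator on the edges of the configuration cube that is symmetric and has non-negative off-diagonal entries. Reversibility gives the symmetry, and the ferromagnetic sign of the couplings gives the signs of the entries. The geometry of the graph enters only through the bound on the degrees. We make no claim for frustrated couplings.

\subsection{What remains open}
Theorem~\ref{thm:limits} fixes the initial law before the amplitude. It therefore does not exclude that every amplitude admits some non-Gibbsian stationary measure, which would have to be unstable. It also does not say that all limit points of the full trajectory are Gibbs, since part (ii) allows a set of exceptional times of weighted density zero.

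\section{Proof strategy}\label{sec:strategy}
The argument has three parts.
\begin{enumerate}[(1)]
\item The defect $D_x$ is the total variation of the probability current in direction $x$. We show that the current evolves under the transpose of a positivity-preserving evolution of gradients.
\item It follows that a defect at $(x,t)$ forces a total influence on $(x,t)$ of at least the same size at \emph{every} earlier time. The response to a field accumulates these influences, so it is at least of order $\Gamma_x(t)$ times the defect.
\item The response is the derivative of a probability, so its integral over $h$ is at most one.
\end{enumerate}

\subsection{Gradients and currents in finite volume}\label{subsec:finite}
Let $\Lambda\subset V$ be finite. Freeze the spins outside $\Lambda$ at $+1$, and let $\LL^c_\Lambda$ be the resulting generator. We regard measures on $\{-1,+1\}^\Lambda$ as measures on $\Omega$ by adding the frozen spins. The edges of the cube $\{-1,+1\}^\Lambda$ are the pairs $(y,\sigma)$ with $y\in\Lambda$ and $\sigma\in\{-1,+1\}^{\Lambda\setminus\{y\}}$. Functions on edges are written $U=(U_y(\sigma))$, for instance $\nabla f=(\nabla_yf(\sigma))$. If $\nu$ is the finite-volume Gibbs measure, detailed balance defines the positive edge weights
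\begin{equation}\label{eq:weights}
w_y(\sigma):=\nu(\sigma^{y,-})\,p^c_y(\sigma)=\nu(\sigma^{y,+})\,(1-p^c_y(\sigma)).
\end{equation}
We also write $w$ for the diagonal matrix with these entries.

\begin{proposition}[Symmetric positive intertwining]\label{prop:K}
There is a matrix $K$, indexed by the edges of the cube and continuous in $c$, such that
\begin{enumerate}[(i)]
\item $K\nabla f=\nabla\LL^c_\Lambda f$ for every $f$;
\item $wK=K^{\mathsf T}w$;
\item all off-diagonal entries of $K$ are non-negative.
\end{enumerate}
\end{proposition}

The matrix $-K$ is a discrete counterpart of the Witten Laplacian on one-forms used by Helffer and Sj\"ostrand \cite{HSj94}. Related tools for jump processes are the Bochner identities of \cite{BCDP06}, which also attach weights to pairs of commuting moves, and the intertwinings of \cite{CJ13}. What we need is that (ii) and (iii) hold simultaneously.

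Now fix a perturbation, an amplitude $|h|\le H$, an initial law $\mu_0$, a site $x\in\Lambda$ and a time $t>0$. Let $P_{s,t}$ be the transition operators of the perturbed dynamics in $\Lambda$, and let $\mu_s=\mu_0P_{0,s}$. For $0\le s\le t$, write $p_y(s):=p_y^{b^h(s)}$ and
\begin{equation*}
U_y(s):=\nabla_yP_{s,t}\eta_x,\qquad
\Phi(s):=\sum_{y\in\Lambda}g_y\,\mu_s\big[2p_y(s)(1-p_y(s))\,U_y(s)\big].
\end{equation*}
The dynamics preserves the order, so $U_y(s)\ge0$. The next lemma is the second part of the plan. Its proof uses the discrete form of Kato's inequality \cite{Kat72}.

\begin{lemma}[Defects force influence]\label{lem:kato}
For every $s\in[0,t]$,
\begin{equation*}
D_x\big(\mu_t\,\big|\,b^h(t)\big)\le\sum_{y\in\Lambda}\mu_s[U_y(s)]+|h|\int_s^t|a'(r)|\,\Phi(r)\dd r .
\end{equation*}
\end{lemma}

For fields that decay in space we also need the standard bound on the speed of propagation.

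\begin{lemma}[Finite speed of propagation]\label{lem:speed}
For every $s\in[0,t]$,
\begin{equation*}
\sum_{y\in\Lambda\setminus B_{v(t-s)}(x)}\|U_y(s)\|_\infty\le\e^{-(t-s)}.
\end{equation*}
\end{lemma}

Together, the two lemmas bound the defect by the response.

\begin{proposition}[Defect and response]\label{prop:response}
There is $C_1=C_1(\Delta,M,C_0,H)$ such that
\begin{equation*}
\Gamma_x(t)\,D_x\big(\mu_t\,\big|\,b^h(t)\big)\le C_1\,\mu_0\big[\partial_hP_{0,t}\eta_x\big]+1 .
\end{equation*}
\end{proposition}

\subsection{Integration over the amplitude}
\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $\Lambda\ni x$ be finite. Start the dynamics in $\Lambda$ from the marginal of $\mu^h_0$, and let $\mu^{h,\Lambda}_t$ be its law at time $t$. This law is measurable in $h$, because every local function is a difference of increasing ones. Write $F^h:=P_{0,t}\eta_x$ for the amplitude $h$, and $u(h):=\mu_0^h[F^h]\in[0,1]$.

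The function $F^h$ is increasing in the configuration and in $h$. For $h'>h$ we therefore have
\begin{equation*}
u(h')-u(h)\ge\mu_0^h\big[F^{h'}-F^h\big]\ge0 .
\end{equation*}
Hence $u$ is non-decreasing, and $u'(h)\ge\mu_0^h[\partial_hF^h]$ wherever $u'$ exists. Since $\int u'\le1$, Proposition~\ref{prop:response} yields
\begin{equation*}
\Gamma_x(t)\int_{-H}^HD_x\big(\mu^{h,\Lambda}_t\,\big|\,b^h(t)\big)\dd h\le C_1+2H .
\end{equation*}
By the graphical construction, $\mu^{h,\Lambda}_t\to\mu^h_t$ as $\Lambda\uparrow V$. Lower semicontinuity of the defect and Fatou's lemma complete the proof.
\end{proof}

\subsection{The exceptional amplitudes}
To pass from a null set to a countable set we use monotonicity once more. Suppose that $\mu'$ stochastically dominates $\mu$, and that $\psi$ depends only on the spins in a finite set $S$ and satisfies $|\psi|\le1$. A monotone coupling gives
\begin{equation}\label{eq:coupling}
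\big|\mu'[\psi]-\mu[\psi]\big|\le2\sum_{y\in S}\big(\mu'[\eta_y]-\mu[\eta_y]\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
(i) Put $m^h_n:=\int\mu^h_t\,\lambda_n(\mathrm{d}t)$. By convexity of the defect, \eqref{eq:lipschitz} and Theorem~\ref{thm:rate},
\begin{equation*}
\int_{-H}^HD_x\big(m^h_n\,\big|\,b^h(\infty)\big)\dd h
\le\int\min\Big\{2H,\ \frac{C}{\Gamma_x(t)}+H^2\big(a(t)-a(\infty)\big)\Big\}\lambda_n(\mathrm{d}t)\longrightarrow0
\end{equation*}
for all $x$ and $H$. A diagonal argument gives a subsequence and a set $Z\subset\R$ of full measure such that $D_x(m^h_n\,|\,b^h(\infty))\to0$ for all $h\in Z$ and $x\in V$. The functions $h\mapsto m^h_n[\eta_y]$ are non-decreasing. By Helly's selection theorem we may assume that they converge pointwise to non-decreasing functions $u_y$, for all $y\in V$. Let $N$ be the countable set of points at which some $u_y$ is discontinuous.

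Fix $h\notin N$, a site $x$ and a test function $\varphi$ as in \eqref{eq:defect}. The function $\psi:=(p_x^{b^h(\infty)}-\eta_x)\varphi$ depends on a finite set $S$ of spins. For $h'\in Z$ with $h'>h$, the bounds \eqref{eq:lipschitz} and \eqref{eq:coupling} give
\begin{equation*}
\limsup_{n\to\infty}\big|m^h_n[\psi]\big|\le\tfrac12(h'-h)+2\sum_{y\in S}\big(u_y(h')-u_y(h)\big).
\end{equation*}
The right-hand side tends to zero as $h'\downarrow h$ within $Z$. Every limit point of $(m^h_n)$ thus has zero defect at every site.

(ii) Here $\Gamma_x=A$. Abbreviate $D(h,t):=D_x(\mu^h_t\,|\,b^h(t))$. By Theorem~\ref{thm:rate},
\begin{equation*}
\int_{-H}^H\int_1^\infty\frac{a(t)}{A(t)}D(h,t)\dd t\dd h\le C\int_1^\infty\frac{a(t)}{A(t)^2}\dd t<\infty ,
\end{equation*}
so the inner integral is finite for almost every $h$. For such $h$ and $1\le T_0\le T$,
\begin{equation*}
\frac1{A(T)}\int_0^Ta(t)D(h,t)\dd t\le\frac{A(T_0)}{A(T)}+\int_{T_0}^\infty\frac{a(t)}{A(t)}D(h,t)\dd t .
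\end{equation*}
Let $T\to\infty$ and then $T_0\to\infty$. Finally, \eqref{eq:lipschitz} allows us to replace $b^h(t)$ by $b^h(\infty)$.
\end{proof}

\subsection{Stationary measures}
\begin{proof}[Proof of Theorem~\ref{thm:stationary}]
Choose $x$ with $D:=D_x(\mu\,|\,b)>0$.

(i) By \eqref{eq:defect} there is a local function $\psi=(p^b_x-\eta_x)\varphi$ with $4\varepsilon:=\mu[\psi]>0$. Let $S$ be the set of spins on which it depends. Take $h>0$ and put $\delta:=\min\{h,\varepsilon\}$. By Theorem~\ref{thm:rate}, for every sufficiently large $t$ there is $h'\in(0,\delta)$ with $D_x(\mu^{h'}_t\,|\,b^{h'}(t))\le\varepsilon$. Then $\mu^{h'}_t[\psi]\le2\varepsilon$ by \eqref{eq:lipschitz}. Since $\mu^0_t=\mu$, monotonicity in the amplitude and \eqref{eq:coupling} give
\begin{equation*}
\sum_{y\in S}\big(\mu^h_t[\eta_y]-\mu[\eta_y]\big)\ge\sum_{y\in S}\big(\mu^{h'}_t[\eta_y]-\mu[\eta_y]\big)\ge\varepsilon .
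\end{equation*}
For $h<0$ the same argument applies with the order reversed.

(ii) Apply Lemmas~\ref{lem:kato} and~\ref{lem:speed} with $h=0$, $s=0$, terminal time $r$ and the marginal of $\mu$ as initial law. Letting $\Lambda\uparrow V$, and using stationarity and lower semicontinuity, we obtain
\begin{equation}\label{eq:influence}
D\le\sum_{y\in B_{vr}(x)}\mu[\nabla_yP_r\eta_x]+\e^{-r},\qquad r>0 .
\end{equation}
The function $F=P_r\eta_x$ satisfies $\sum_y\|\nabla_yF\|_\infty<\infty$. Hence $F$ and $F^2$ lie in the domain of the generator, which acts on them by its formal expression \cite[Theorem~I.3.9]{Lig85}. Stationarity gives $\mu[\LL^b(F^2)]=0$, and therefore
\begin{equation*}
-\frac{\mathrm d}{\mathrm dr}\Var_\mu(P_r\eta_x)=\sum_y\mu\big[|p^b_y-\eta_y|\,(\nabla_yF)^2\big]\ge\kappa_0\sum_y\mu\big[(\nabla_yF)^2\big],
\end{equation*}
where $\kappa_0:=\frac12(1-\tanh((\Delta+1)M))$. Apply the Cauchy--Schwarz inequality in \eqref{eq:influence} and integrate over $r\in[t,2t]$. This yields
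\begin{equation*}
\kappa_0\,t\,(D-\e^{-t})_+^2\le|B_{2vt}(x)|\,\Var_\mu(P_t\eta_x),
\end{equation*}
which proves the claim.
\end{proof}

\section{Proof of the intertwining relation}\label{sec:intertwining}
Property (i) of Proposition~\ref{prop:K} determines $K$ only on gradients. We are free to add multiples of the circulation around each two-dimensional face of the cube, and we use this freedom to correct the signs.

\begin{proof}[Proof of Proposition~\ref{prop:K}]
We omit the field from the notation and write $\LL_\Lambda=\sum_y\LL_y$ with $\LL_yf=(p_y-\eta_y)\nabla_yf$. Note that $\nabla_y\LL_yf=-\nabla_yf$.

\emph{Step 1: The weights of a face.}
Consider a face $Q$ spanned by two directions $y\ne z$. Denote its vertices by $00,10,01,11$, according to the values of $(\eta_y,\eta_z)$, and its edges by
\begin{equation*}
e_1=\{00,10\},\quad e_2=\{01,11\},\quad e_3=\{00,01\},\quad e_4=\{10,11\}.
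\end{equation*}
Let $q_1,q_2$ be the values of $p_y$ on $e_1,e_2$, and let $q_3,q_4$ be the values of $p_z$ on $e_3,e_4$. Since the couplings are non-negative,
\begin{equation}\label{eq:attractive}
q_1\le q_2,\qquad q_3\le q_4 .
\end{equation}
Let $w_i$ be the weight of $e_i$. For each vertex, multiply its $\nu$-mass by the rates of the two jumps that leave it within $Q$. By \eqref{eq:weights}, each product can be written in two ways:
\begin{align*}
r_{00}&=w_1q_3=w_3q_1, & r_{10}&=w_1q_4=w_4(1-q_1),\\
r_{11}&=w_2(1-q_4)=w_4(1-q_2), & r_{01}&=w_3q_2=w_2(1-q_3).
\end{align*}
Compare the expressions that share a factor $w_i$. By \eqref{eq:attractive}, both $r_{00}$ and $r_{11}$ are at most $r_{10}$ and at most $r_{01}$. Set $R:=\max\{r_{00},r_{11}\}$. Then the symmetric matrix
\begin{equation*}
S_Q:=\begin{pmatrix}
-R & R & R-r_{00} & r_{10}-R\\
R & -R & r_{01}-R & R-r_{11}\\
R-r_{00} & r_{01}-R & -R & R\\
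r_{10}-R & R-r_{11} & R & -R
\end{pmatrix},
\end{equation*}
indexed by $e_1,\dots,e_4$, has non-negative off-diagonal entries. Extend it by zero to all other edges, and define $K$ by
\begin{equation*}
wK:=-w+\sum_QS_Q ,
\end{equation*}
where each face is counted once. Properties (ii) and (iii) and the continuity in $c$ are immediate.

\emph{Step 2: The action on gradients.}
Let $U$ have the values $U_1,\dots,U_4$ on the edges of $Q$, and let $\theta:=U_1+U_4-U_2-U_3$ be its circulation. Then
\begin{align*}
(S_QU)_1&=r_{10}U_4-r_{00}U_3-R\theta, & (S_QU)_2&=r_{01}U_3-r_{11}U_4+R\theta,\\
(S_QU)_3&=r_{01}U_2-r_{00}U_1+R\theta, & (S_QU)_4&=r_{10}U_1-r_{11}U_2-R\theta.
\end{align*}
If $U=\nabla f$, then $\theta=0$, and so
\begin{align*}
(S_QU)_1/w_1&=q_4U_4-q_3U_3=\LL_zf(10)-\LL_zf(00),\\
(S_QU)_2/w_2&=(1-q_3)U_3-(1-q_4)U_4=\LL_zf(11)-\LL_zf(01).
\end{align*}
These are the values of $\nabla_y\LL_zf$ on $e_1$ and $e_2$. In the same way, the other two rows give $\nabla_z\LL_yf$ on $e_3$ and $e_4$. An edge in direction $y$ lies in exactly one face for each $z\ne y$. Summing over these faces gives
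\begin{equation*}
(K\nabla f)_y=-\nabla_yf+\sum_{z\ne y}\nabla_y\LL_zf=\nabla_y\LL_\Lambda f ,
\end{equation*}
which is (i).
\end{proof}

\section{Proofs of the influence and response estimates}\label{sec:response}
We use the notation of Section~\ref{subsec:finite}. The objects associated with the field $b^h(s)$ are denoted by $\LL_s$, $\nu_s$, $w_s$ and $K_s$. We write $\langle\cdot,\cdot\rangle$ for the unweighted scalar product of edge functions.

\begin{proof}[Proof of Lemma~\ref{lem:kato}]
\emph{Step 1: The equation for the current.}
For an edge $(y,\sigma)$, let $\bar\mu_s(y,\sigma):=\mu_s(\sigma^{y,-})+\mu_s(\sigma^{y,+})$. The current through this edge is
\begin{equation*}
j_s(y,\sigma):=\mu_s(\sigma^{y,-})\,p_y(s)(\sigma)-\mu_s(\sigma^{y,+})\,\big(1-p_y(s)(\sigma)\big).
\end{equation*}
Clearly $|j_s|\le\bar\mu_s$. The edge function $U(t)=\nabla\eta_x$ is the indicator of the edges in direction $x$, so \eqref{eq:defect} reads
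\begin{equation}\label{eq:terminal}
D_x\big(\mu_t\,\big|\,b^h(t)\big)=\langle|j_t|,U(t)\rangle .
\end{equation}
By \eqref{eq:weights}, $j_s=-w_s\nabla\rho_s$ with $\rho_s:=\mu_s/\nu_s$. By reversibility, the forward equation takes the form $\partial_s\mu_s=\nu_s\,\LL_s\rho_s$. For fixed rates the current is linear in the measure. The change of $\mu_s$ therefore contributes
\begin{equation*}
-w_s\nabla\LL_s\rho_s=-w_sK_s\nabla\rho_s=K_s^{\mathsf T}j_s
\end{equation*}
to $\partial_sj_s$, where we used Proposition~\ref{prop:K}(i) and (ii). Adding the contribution of the changing rates, we obtain
\begin{equation}\label{eq:current}
\partial_sj_s=K_s^{\mathsf T}j_s+\bar\mu_s\,\partial_sp(s),\qquad
\partial_sp_y(s)=2p_y(s)(1-p_y(s))\,h\,a'(s)\,g_y .
\end{equation}

\emph{Step 2: Kato's inequality.}
By Proposition~\ref{prop:K}(iii), every edge function $j$ satisfies
\begin{equation*}
\operatorname{sgn}(j)\,K_s^{\mathsf T}j\le K_s^{\mathsf T}|j|
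\end{equation*}
on each edge, with $\operatorname{sgn}(0)=0$. The map $s\mapsto|j_s|$ is Lipschitz, with derivative $\operatorname{sgn}(j_s)\partial_sj_s$ almost everywhere. Hence \eqref{eq:current} gives
\begin{equation*}
\partial_s|j_s|\le K_s^{\mathsf T}|j_s|+\bar\mu_s\,|\partial_sp(s)|
\end{equation*}
for almost every $s$.

\emph{Step 3: Pairing with the influence.}
The backward equation and Proposition~\ref{prop:K}(i) give $\partial_sU(s)=-K_sU(s)$. Since $U(s)\ge0$, we may pair the last inequality with $U(s)$. The terms containing $K_s$ cancel, and for almost every $s$,
\begin{equation*}
\frac{\mathrm d}{\mathrm ds}\langle|j_s|,U(s)\rangle\le\big\langle\bar\mu_s\,|\partial_sp(s)|,U(s)\big\rangle=|h|\,|a'(s)|\,\Phi(s).
\end{equation*}
Integrate from $s$ to $t$. The lemma follows from \eqref{eq:terminal} and
\begin{equation*}
\langle|j_s|,U(s)\rangle\le\langle\bar\mu_s,U(s)\rangle=\sum_{y\in\Lambda}\mu_s[U_y(s)].\qedhere
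\end{equation*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:speed}]
For $z\ne y$ and any function $F$, the product rule gives
\begin{equation*}
\nabla_y\big[(p_z-\eta_z)\nabla_zF\big](\sigma)=\big(p_z(\sigma^{y,-})-\eta_z(\sigma)\big)\nabla_z\nabla_yF(\sigma)+\nabla_yp_z(\sigma)\,\nabla_zF(\sigma^{y,+}).
\end{equation*}
Let $\LL_s^{(y)}$ be the generator in $\Lambda\setminus\{y\}$ with the spin at $y$ frozen at $-1$. The backward equation becomes
\begin{equation*}
-\partial_sU_y(s)=\LL_s^{(y)}U_y(s)-U_y(s)+\sum_{z\in\Lambda\colon z\sim y}\nabla_yp_z(s)\;U_z(s)(\sigma^{y,+}).
\end{equation*}
Markov evolutions contract the supremum norm, and $|\nabla_yp_z|\le1$. Duhamel's formula therefore shows that $\delta_y(s):=\|U_y(s)\|_\infty$ satisfies
\begin{equation*}
\delta_y(s)\le\mathbf 1_{\{y=x\}}+\int_s^t\sum_{z\in\Lambda\colon z\sim y}\delta_z(r)\dd r .
\end{equation*}
Multiply by $\e^{\dist(x,y)}$, sum over $y\in\Lambda$ and apply Gronwall's lemma. This gives
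\begin{equation*}
\sum_{y\in\Lambda}\e^{\dist(x,y)}\delta_y(s)\le\exp\big(\e\Delta(t-s)\big),
\end{equation*}
and the claim follows because $v=1+\e\Delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:response}]
We have $\partial_h\LL_sF=a(s)\sum_y2p_y(s)(1-p_y(s))\,g_y\nabla_yF$. By Duhamel's formula, the response is
\begin{equation*}
\chi:=\mu_0\big[\partial_hP_{0,t}\eta_x\big]=\int_0^t\mu_s\big[(\partial_h\LL_s)P_{s,t}\eta_x\big]\dd s=\int_0^ta(s)\Phi(s)\dd s .
\end{equation*}
Moreover, $2p_y(s)(1-p_y(s))\ge\kappa:=\frac12\cosh^{-2}((\Delta+1)M+H)$. Let $\underline g(s)\in[0,1]$ be the minimum of $g$ on $B_{v(t-s)}(x)$. Splitting the sum at the boundary of this ball and using Lemma~\ref{lem:speed}, we get
\begin{equation*}
\underline g(s)\sum_{y\in\Lambda}\mu_s[U_y(s)]\le\kappa^{-1}\Phi(s)+\e^{-(t-s)} .
\end{equation*}
Now multiply the inequality of Lemma~\ref{lem:kato} by $a(s)\underline g(s)$ and integrate over $s\in[0,t]$. Fubini's theorem and \eqref{eq:slow} give
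\begin{equation*}
\Gamma_x(t)\,D_x\big(\mu_t\,\big|\,b^h(t)\big)
\le\frac{\chi}{\kappa}+1+H\int_0^tA(r)\,|a'(r)|\,\Phi(r)\dd r
\le\Big(\frac1\kappa+HC_0\Big)\chi+1 .
\end{equation*}
This is the assertion with $C_1=\kappa^{-1}+HC_0$.
\end{proof}

\end{document}
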